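\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}

\begin{document}

\title{A short proof of Nikiforov's bounds for the Zarankiewicz problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $z(m,n,s,t)$ for the largest number of ones in an $m\times n$ $(0,1)$-matrix having no $s\times t$ submatrix of ones. Nikiforov proved that
\[
z(m,n,s,t)\leq(s-k-1)^{1/t}nm^{1-1/t}+(t-1)m^{1+k/t}+kn
\]
whenever $s,t\geq2$ and $0\leq k\leq s-2$. We give a short proof from first principles: weight each column by the excess of its sum over a threshold, pick $k$ rows at random, and then pick $t$ columns at random. There is no induction, and convexity is used once. The corresponding bounds on the spectral radius and the number of edges of $K_{s,t}$-free graphs follow in a few lines.

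\textbf{Keywords: }\textit{Zarankiewicz problem; complete bipartite subgraphs; spectral radius; averaging.}
\end{abstract}

\subsection*{Introduction}

How much work is needed to bound the size of a graph with no $K_{s,t}$? Here size may mean the number of edges $e(G)$, as in the Zarankiewicz problem, or the spectral radius $\mu$ of the adjacency matrix. For fixed $s\geq t\geq2$ and graphs of order $n$, Babai and Guiduli \cite{BaGu09} obtained
\[
\mu\leq\left((s-1)^{1/t}+o(1)\right)n^{1-1/t}.
\]
Nikiforov \cite{Nik10} lowered the constant for $t\geq3$ and made the error term explicit.

\begin{theorem}[Nikiforov]
\label{th1}Suppose that $s\geq t\geq2$ and that $G$ is a graph on $n$ vertices with no $K_{s,t}$. For $t=2$, its spectral radius $\mu$ satisfies
\begin{equation}
\mu\leq1/2+\sqrt{(s-1)(n-1)+1/4},\label{sp2}
\end{equation}
and for $t\geq3$ it satisfies
\begin{equation}
\mu<(s-t+1)^{1/t}n^{1-1/t}+(t-1)n^{1-2/t}+t-2.\label{spt}
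\end{equation}
\end{theorem}

The right side of (\ref{sp2}) is less than $\sqrt{(s-1)n}+1$, so (\ref{spt}) holds for $t=2$ as well. Since the average degree is at most $\mu$, it follows that for all $s\geq t\geq2$,
\[
e(G)<\frac{1}{2}(s-t+1)^{1/t}n^{2-1/t}+\frac{1}{2}(t-1)n^{2-2/t}+\frac{1}{2}(t-2)n.
\]

The substance of Theorem \ref{th1} lies in a bound for $(0,1)$-matrices, stated below as Theorem \ref{thZ}. The purpose of this note is to give a simpler proof of that bound. Both theorems are proved in full. We do not assume the K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n theorem, and the only result we quote is the existence of a nonnegative eigenvector for $\mu$.

\subsection*{The matrix Zarankiewicz problem}

Call a $(0,1)$-matrix $J_{s,t}$\emph{-free} if no $s$ of its rows and $t$ of its columns meet in ones only. For positive integers $m,n,s,t$, the largest number of ones in a $J_{s,t}$-free matrix with $m$ rows and $n$ columns is denoted by $z(m,n,s,t)$.

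The counting argument of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n \cite{KST54} yields
\begin{equation}
z(m,n,s,t)\leq(s-1)^{1/t}nm^{1-1/t}+(t-1)m,\label{KST}
\end{equation}
and for $s\geq t$ F\"{u}redi \cite{Fur96} obtained
\begin{equation}
z(m,n,s,t)\leq(s-t+1)^{1/t}nm^{1-1/t}+tm^{2-2/t}+tn.\label{Fur}
\end{equation}
The main theorem of \cite{Nik10} gives (\ref{KST}) at $k=0$ and a sharper form of (\ref{Fur}) at $k=t-2$.

\begin{theorem}[Nikiforov]
\label{thZ}For all integers $s,t\geq2$ and $0\leq k\leq s-2$,
\begin{equation}
z(m,n,s,t)\leq(s-k-1)^{1/t}nm^{1-1/t}+(t-1)m^{1+k/t}+kn.\label{main}
\end{equation}
\end{theorem}

The proofs of F\"{u}redi and Nikiforov share an idea, which we also use: fix some rows, and apply (\ref{KST}) to the columns that have ones in all of them (see also \cite[Section 3]{FuSi13}). The work lies in getting back from these submatrices to the whole matrix. F\"{u}redi sums over all choices of the fixed rows, and then has to extract the number of ones from an inequality between sums of binomial coefficients. Nikiforov fixes one row at a time and inducts on $k$. At each step he applies the Cauchy--Schwarz inequality, solves a quadratic inequality, and estimates the resulting radical. This induction is still the method used in recent extensions to hypergraphs \cite{FaGa26}.

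Our proof replaces that work by linearity of expectation. We measure a set of columns by its total \emph{weight}, where the weight of a column is its sum minus
\[
k+(s-k-1)^{1/t}m^{1-1/t}.
\]
In these terms (\ref{main}) says that the total weight is at most $(t-1)m^{1+k/t}$. The count of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n shows that columns with ones in $k$ given rows weigh at most $(t-1)m$ together. A column of positive weight has ones in $k$ random rows with probability at least $m^{-k/t}$. The quotient of these two numbers is the required bound.

Passing to the common neighborhood of a random set is familiar from dependent random choice \cite{FoSu11}. Discarding vertices of small degree beforehand is also standard; Person \cite{Per26}, following Conlon \cite{Con08}, combines the two steps to bound bipartite Ramsey numbers. What we add is the use of the above weights, which we have not seen applied to (\ref{Fur}) or (\ref{main}).

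\subsection*{Tightness of the bounds}

The following known facts are not needed in the proofs. Equality holds in (\ref{sp2}) if every two vertices have exactly $s-1$ common neighbors, and F\"{u}redi's graphs \cite{Fur96a} show that (\ref{sp2}) is asymptotically best possible for every fixed $s$. Brown's graphs \cite{Bro66} show the same for (\ref{spt}) when $s=t=3$. For $s>(t-1)!$, the norm-graphs of Alon, R\'{o}nyai and Szab\'{o} \cite{ARS99} show that the exponent $1-1/t$ cannot be lowered.

\subsection*{Proof of Theorem \ref{thZ}}

\paragraph{Some notation}

We write $x_{+}=\max\{x,0\}$. Random subsets of a given size are always chosen uniformly. If $Y$ is a nonempty finite set, $X\subset Y$, $0\leq l\leq|Y|$, and $L$ is a random $l$-subset of $Y$, then
\begin{equation}
\mathbb{P}(L\subset X)=\frac{|X|(|X|-1)\cdots(|X|-l+1)}{|Y|(|Y|-1)\cdots(|Y|-l+1)}\geq\left(\frac{(|X|-l+1)_{+}}{|Y|}\right)^{l}.\label{pr}
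\end{equation}

\begin{proof}[Proof of Theorem \ref{thZ}]
Take a $J_{s,t}$-free $m\times n$ matrix with column sums $c_{j}$, and set
\[
p=\left(\frac{s-k-1}{m}\right)^{1/t}\geq m^{-1/t},\qquad w_{j}=c_{j}-k-pm.
\]
If its number of ones exceeds the right side of (\ref{main}), then
\[
\sum_{j}w_{j}>(t-1)m^{1+k/t}.
\]
Deleting the columns with $w_{j}\leq0$ preserves this inequality, so we may assume that every $w_{j}$ is positive. At least one column remains, and hence $m>k$.

Choose a random set $K$ of $k$ rows, and let $W$ be the set of columns having ones in all rows of $K$. As $c_{j}-k>pm$, (\ref{pr}) shows that each column belongs to $W$ with probability at least $p^{k}\geq m^{-k/t}$. By linearity of expectation, we can fix $K$ so that
\[
\sum_{j\in W}w_{j}>(t-1)m.
\]
For a row $i\notin K$, let $r_{i}$ be the number of its ones in the columns of $W$. Then $\sum_{i\notin K}r_{i}=\sum_{j\in W}(c_{j}-k)>pm|W|+(t-1)m$, and so
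\begin{equation}
\sum_{i\notin K}(r_{i}-t+1)_{+}>pm|W|.\label{rows}
\end{equation}
In particular some $r_{i}$ is at least $t$, and thus $|W|\geq t$.

Now choose a random set $T\subset W$ of $t$ columns. By (\ref{pr}), the expected number of rows outside $K$ having ones in all columns of $T$ is at least
\[
\sum_{i\notin K}\left(\frac{(r_{i}-t+1)_{+}}{|W|}\right)^{t}
\geq m\left(\frac{1}{m}\sum_{i\notin K}\frac{(r_{i}-t+1)_{+}}{|W|}\right)^{t}>mp^{t}=s-k-1.
\]
Here we used the convexity of $y^{t}$ for $y\geq0$, padding the sum with $k$ zeros, and then (\ref{rows}). Hence for some $T$ there are $s-k$ such rows. Together with $K$ they are $s$ rows meeting the $t$ columns of $T$ in ones only, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{th1}}

As in \cite{Nik10}, we apply Theorem \ref{thZ} to the neighborhood of each vertex, and use the row-sum bound (\ref{eig}) below, a standard device (see, e.g., \cite{ElZh00}). For $t\geq3$ the deduction is Nikiforov's, shortened so that no quadratic has to be solved.

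\paragraph{Some graph notation}

A vertex $u$ of $G$ has neighborhood $\Gamma(u)$ and degree $d(u)$. The matrix $B_{u}$ is obtained from the adjacency matrix of $G$ by keeping the columns indexed by $\Gamma(u)$ and replacing row $u$ with zeros. It has size $n\times d(u)$ and contains $\sum_{v\in\Gamma(u)}(d(v)-1)$ ones.\bigskip

\begin{proof}[Proof of Theorem \ref{th1}]
Let $(x_{u})$ be a nonnegative eigenvector for $\mu$ with $\sum_{u}x_{u}=1$. Summing the equations $\mu x_{u}=\sum_{v\in\Gamma(u)}x_{v}$ gives $\mu=\sum_{v}d(v)x_{v}$. Therefore, for every real $a$,
\begin{equation}
\mu(\mu-a)=\sum_{v}\mu x_{v}(d(v)-a)=\sum_{u}x_{u}\sum_{v\in\Gamma(u)}(d(v)-a)\leq\max_{u}\sum_{v\in\Gamma(u)}(d(v)-a).\label{eig}
\end{equation}

Let $t=2$. Two vertices have at most $s-1$ common neighbors, so each row of $B_{u}$ has at most $s-1$ ones, while row $u$ has none. Thus (\ref{eig}) with $a=1$ gives $\mu(\mu-1)\leq(s-1)(n-1)$, which implies (\ref{sp2}).

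Let $t\geq3$, and put $a=(s-t+1)^{1/t}n^{1-1/t}+t-2$. The matrix $B_{u}$ is $J_{s-1,t}$-free, for otherwise $t$ neighbors of $u$ would have $s-1$ common neighbors besides $u$. Theorem \ref{thZ}, applied to $B_{u}$ with $s-1$ in place of $s$ and with $k=t-3$, gives
\[
\sum_{v\in\Gamma(u)}(d(v)-1)\leq(a-1)d(u)+(t-1)n^{2-3/t};
\]
this is also true, trivially, if $d(u)=0$. By (\ref{eig}), $\mu(\mu-a)\leq(t-1)n^{2-3/t}$. If $\mu\leq a$, then (\ref{spt}) is clear. Otherwise $\mu>n^{1-1/t}$, and dividing by $\mu$ gives $\mu-a<(t-1)n^{1-2/t}$, which is (\ref{spt}).
\end{proof}

\end{document}
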